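\documentclass[11pt,a4paper]{article}
\usepackage[hmarginratio=1:1,bmargin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\ga}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\pic}{\mathrm{Pic}}
\newcommand{\spec}{\mathrm{Spec}}
\newcommand{\mor}{\mathrm{Mor}_*}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\ant}{\mathrm{ant}}

\title{The pairs of algebraic groups whose torsors compose}
\author{Claude}
\date{Autonomous unpublished manuscript}

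\begin{document}
\maketitle

\begin{abstract}
Over a perfect field, we list all pairs $(G,H)$ of smooth connected groups for which an $H$-torsor over a $G$-torsor over a smooth variety is always a torsor under an extension of $G$ by $H$. For these pairs the extension is unique, and the base need only be normal. In characteristic $0$, the list consists of the two families found by Florence, Izquierdo and Lucchini Arteche and of a third one, in which $H$ may be any unipotent group. In characteristic $p$ the list is different and involves ordinary abelian varieties. Over imperfect fields we give a necessary and sufficient cohomological condition.
\end{abstract}

\section{Introduction}

Let $K$ be a field and let $G,H$ be smooth connected $K$-groups. A \emph{$(G,H)$-tower} over a $K$-scheme $X$ consists of schemes $Z\to Y\to X$, where $Y\to X$ is a $G$-torsor and $Z\to Y$ is an $H$-torsor. A \emph{composition} of the tower is an extension of $K$-groups
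\[1\to H\to E\to G\to 1\]
with an action of $E$ on $Z$ that extends the action of $H$ and induces the given action of $G$ on $Y$. Such an action makes $Z\to X$ an $E$-torsor. By a \emph{variety} we mean a geometrically integral scheme of finite type over a field.

\begin{ques}\label{ques}
For which pairs $(G,H)$ does every $(G,H)$-tower over a smooth $K$-variety have a composition?
\end{ques}

Florence, Izquierdo and Lucchini Arteche proved that this holds in characteristic $0$ if $H$ is an abelian variety, or if $H$ is semi-abelian and $G$ is affine \cite[Thm.~1.2]{FILA}. They also obtained partial results in characteristic $p$, and counterexamples for particular groups. Earlier positive results, for $H$ of multiplicative type, are \cite[Prop.~1.4]{HS}, \cite[Lem.~2.13]{BD}, \cite[\S2.3]{Cao18} and \cite[Thm.~A.1]{ILA}.

In this article we answer Question \ref{ques}. To make the negative results as strong as possible, we call $(G,H)$ \emph{composable} as soon as, for every tower over a smooth $K$-variety, the action of $H$ on $Z$ extends to a torsor structure on $Z\to X$ under some extension of $G$ by $H$. Here nothing is required of the action induced on $Y$. Recall that $G$ is \emph{anti-affine} if $\cO(G)=K$. We call $G$ \emph{acyclic} if, in addition, $H^1(G,\cO_G)=0$.

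\begin{thm}\label{main}
Let $K$ be a perfect field and let $G,H$ be non-trivial smooth connected $K$-groups. Denote by $G_\aff,H_\aff$ their largest smooth connected affine subgroups. The following are equivalent.
\begin{enumerate}[(1)]
\item The pair $(G,H)$ is composable.
\item Every $(G,H)$-tower over a geometrically normal $K$-variety has a composition, which is unique up to a unique isomorphism.
\item One of the following holds:
\begin{enumerate}[(a)]
\item $\mathrm{char}(K)=0$ and $H$ is an abelian variety;
\item $\mathrm{char}(K)=0$, $H$ is semi-abelian and $G$ is affine;
\item $\mathrm{char}(K)=0$, $H_\aff$ is unipotent and $G$ is acyclic;
\item $\mathrm{char}(K)>0$, $H$ is a torus and $G$ is affine;
\item $\mathrm{char}(K)>0$, $H$ is an abelian variety, $G$ is anti-affine, and at least one of the abelian varieties $H$ and $G/G_\aff$ is ordinary.
\end{enumerate}
\end{enumerate}
\end{thm}

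In characteristic $0$, the acyclic groups are the fiber products $B^\natural\times_B S$, where $B^\natural$ is the universal vector extension of an abelian variety $B$ and $S$ is an anti-affine extension of $B$ by a torus (cf.~\cite[\S2.3]{Bri09} and \cite[\S4]{Bri13}). For instance, (c) applies to $G=B^\natural$ and to any unipotent $H$, commutative or not.

Over an imperfect field, composability cannot be read off from $G_{\bar K}$ and $H_{\bar K}$ (Examples \ref{ex weil} and \ref{ex wound}). There is still an exact criterion, in which the base $X$ no longer appears. We write $K_s$ for a separable closure of $K$.

\begin{thm}\label{main p}
Let $K$ be any field of characteristic $p>0$ and let $G,H$ be non-trivial smooth connected $K$-groups. Then each of the assertions (1) and (2) of Theorem \ref{main} is equivalent to the conjunction of the following:
\begin{enumerate}[(A)]
\item $H$ is commutative;
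\item $G$ is anti-affine, or $H$ does not contain $\alpha_p$;
\item $H^1(G_{K_s},H)\to H^1(G_\Omega,H)$ is surjective for every separable extension $\Omega/K_s$ with $\Omega$ separably closed.
\end{enumerate}
If $G$ is anti-affine and $H$ is an abelian variety, these assertions hold if and only if $H$ does not contain $\alpha_p$ or Frobenius is injective on $H^1(G,\cO_G)$.
\end{thm}

We do not turn (C) into an explicit list for all pairs over imperfect fields.\\

Section \ref{sec abstract} contains an existence and uniqueness theorem over an arbitrary field. Its hypotheses are checked in Section \ref{sec zero} in characteristic $0$ and in Section \ref{sec p} in characteristic $p$. Section \ref{sec counter} gives a counterexample for every remaining pair. The appendix contains the lemma that allows singular bases.\\

For smooth $X$, existence in cases (a) and (b) is \cite[Thm.~1.2]{FILA}, and existence in case (d) is in \cite[Thm.~4.1]{FILA}. The latter theorem also treats two abelian varieties over a smooth \emph{proper} base. What Theorem \ref{main} adds is the families (c) and (e), the passage to normal bases, and the completeness of the list, which is displayed in Table \ref{table}. In particular, no pair with $G\neq 1$ and $H\neq 1$ semisimple simply connected is composable. This settles the question left open in \cite[Rem.~5.7]{FILA}.

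Several of our tools have precedents. Building a group law on a torsor from Rosenlicht's lemma is the method of \cite[VII.15]{Serre}, \cite[Thm.~5.6]{CT} and \cite[Lem.~2.13]{BD}. Cao uses the K\"unneth formula to lift actions to finite torsors \cite[\S2]{Cao20}, and Brion uses the acyclicity of $B^\natural$ to study homogeneous bundles \cite{Bri20}. Lemma \ref{additive} elaborates on \cite[Ex.~5.2 and 5.5]{FILA}, and for $\alpha_p$ on the families of Moret-Bailly \cite{MB}.

\begin{table}[ht]
\centering
\begin{tabular}{|l||c|c|}
\hline
$H$ & characteristic $0$ & characteristic $p$\\ \hline\hline
abelian variety & every $G$ & $G$ anti-affine; $G/G_\aff$ or $H$ ordinary\\ \hline
torus & $G$ affine & $G$ affine\\ \hline
other semi-abelian & $G$ affine & no $G$\\ \hline
$H_\aff\neq1$ unipotent & $G$ acyclic & no $G$\\ \hline
any other group & no $G$ & no $G$\\ \hline
\end{tabular}
\caption{The composable pairs of non-trivial groups over a perfect field.}\label{table}
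\end{table}

\paragraph*{Conventions and standard facts.}
A $K$-group is a group scheme of finite type over $K$. Torsors are right torsors and cohomology is fppf. Torsors that occur only in proofs may be algebraic spaces. We write $F$ for the absolute Frobenius, and $\mor$ for morphisms of schemes preserving base points. Let $\Gamma$ be a smooth connected $K$-group.
\begin{enumerate}
\item[(S1)] There is a smallest connected affine normal subgroup $\Gamma_\aff$ such that $\Gamma/\Gamma_\aff$ is an abelian variety. It is smooth if $K$ is perfect. There is a smooth connected central anti-affine subgroup $\Gamma_\ant$ with $\Gamma/\Gamma_\ant=\spec\,\cO(\Gamma)$, and $\Gamma=\Gamma_\aff\Gamma_\ant$. In particular, the derived group of $\Gamma$ is affine. See \cite[\S9.2, Thm.~1]{BLR} and \cite[Introduction]{Bri09}.
\item[(S2)] In characteristic $p$, an anti-affine $\Gamma$ is semi-abelian \cite[Prop.~2.2]{Bri09}, and $H^1(\Gamma,\cO)=H^1(\Gamma/\Gamma_\aff,\cO)$ \cite[\S4]{Bri13}. So only the trivial group is acyclic.
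\item[(S3)] Let $S$ be a smooth variety and $A$ an abelian variety. Rational sections of $A$-torsors over $S$ are regular, by Weil's extension theorem \cite[\S4.4, Thm.~1]{BLR} and \'etale descent. Hence $H^1(S,A)$ embeds in $H^1(K(S),A)$ and is torsion. Consequently, a $\Gamma$-torsor over $S$ is induced from an affine subgroup $N$, the preimage of $(\Gamma/\Gamma_\aff)[n]$ for some $n$. It is then affine over $S\times(N\backslash\Gamma)$, so it is a scheme.
\item[(S4)] (Rosenlicht's lemma, cf.~\cite[Lem.~A.1]{FILA}.) Let $D$ be semi-abelian and let $V,W$ be varieties, over a separably closed field $k$. Then $D(V)/D(k)$ is free of finite rank, and $D(V\times W)=D(V)+D(W)$.
\item[(S5)] In characteristic $p$, a $K$-group contains $\alpha_p$ if and only if its Lie algebra contains some $x\ne0$ with $x^{[p]}=0$ \cite[II, \S7]{DG}. So a unipotent group that does not contain $\alpha_p$ is \'etale. For commutative groups, the condition can be tested over $K_s$, by Galois descent. An abelian variety $A$ over a perfect field is ordinary if and only if it does not contain $\alpha_p$, if and only if $F$ is injective on $H^1(A,\cO_A)$ \cite[\S15]{Mum}.
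\end{enumerate}

\section{Abstract results}\label{sec abstract}

In this section $K$ is arbitrary. All our positive results will be deduced from the next statement.

\begin{thm}\label{abstract}
Let $G,D$ be smooth connected $K$-groups with $D$ commutative. Assume the following.
\begin{enumerate}[(i)]
\item Either $G$ is anti-affine, or there is a homomorphism with finite kernel from $D$ to a Weil restriction $R_{K'/K}(D')$, with $K'/K$ finite purely inseparable and $D'$ semi-abelian. (The latter holds if $D$ is semi-abelian.)
\item The map $H^1(G_{K_s},D)\to H^1(G_\Omega,D)$ is surjective for every separable extension $\Omega/K_s$ with $\Omega$ separably closed.
\end{enumerate}
Then every $(G,D)$-tower over a geometrically normal $K$-variety has a composition. It is a central extension, and it is unique up to a unique isomorphism.
\end{thm}

Both assumptions are preserved by separable algebraic extensions of $K$. We begin with a consequence of the first one.

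\begin{lem}\label{rigidity}
Assume (i) and let $S$ be a $K$-variety. Then every morphism $f:S\times G\to D$ that vanishes on $S\times\{e\}$ factors through $G$. Moreover, the group $\mor(G,D)$ is torsion-free.
\end{lem}

\begin{proof}
By descent we may assume $K=K_s$. Choose $s_0\in S(K)$ and put $f'(s,g)=f(s,g)-f(s_0,g)$. We show that $f'=0$.

If $G$ is anti-affine, then (S4) applied to $D/D_\aff$ shows that $f'$ takes values in $D_\aff$. Since $\cO(S\times G)=\cO(S)$, it factors through $S$, so it is zero. In the other case, (S4) applied to $D'$ over $K'$ shows that $f'$ takes values in a finite subgroup. As $S\times G$ is geometrically integral, $f'$ is constant, so it is zero.

For the same reasons, $\mor(G,D)$ embeds in $\mor(G,D/D_\aff)$ in the first case and in $\mor(G_{K'},D')$ in the second. These groups are free by (S4).
\end{proof}

A \emph{pointed} $D$-torsor over $S\times G$ is a $D$-torsor with a marked section over $S\times\{e\}$. A section is \emph{pointed} if it agrees with the marked one. Let $\cP(S)$ be the groupoid of pointed $D$-torsors over $S\times G$.

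\begin{prop}\label{constant}
Assume (i) and (ii). For every geometrically normal $K$-variety $S$, the pullback functor $\cP(\spec\,K)\to\cP(S)$ is an equivalence.
\end{prop}

\begin{proof}
An isomorphism of pointed torsors is a pointed section of their difference. So, for full faithfulness, let $P\in\cP(\spec\,K)$ and let $\sigma:S\times G\to P$ be a pointed section of its pullback. The morphism $(s,s',g)\mapsto\sigma(s,g)-\sigma(s',g)\in D$ vanishes for $g=e$. By Lemma \ref{rigidity} it depends only on $g$, and taking $s=s'$ shows that it is zero. Hence $\sigma$ descends uniquely to $G$.

Full faithfulness also holds over finite Galois extensions of $K$. By Galois descent, we may therefore assume $K=K_s$ to prove essential surjectivity. Let $P\in\cP(S)$, and let $\Omega$ be a separable closure of $K(S)$. It is separable over $K$. Every $D$-torsor over $G$ can be pointed, since $D$ is smooth. So by (ii), after subtracting from $P$ an object of $\cP(\spec\,K)$, we may assume that $P$ has a section $\sigma$ over $G_\Omega$. Translating by an element of $D(\Omega)$, we make $\sigma$ pointed.

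The finitely generated $K$-subalgebras of $\Omega$ are coordinate rings of varieties. Lemma \ref{rigidity} thus gives $\mor(G_\Omega,D_\Omega)=\mor(G,D)$, and the group $\mathrm{Gal}(\Omega/K(S))$ acts trivially on it. Hence $\gamma\mapsto\gamma(\sigma)-\sigma$ is a continuous homomorphism from a profinite group to a discrete torsion-free group, and it vanishes. So $\sigma$ is defined over $K(S)$, and it spreads out to a pointed section over $S'\times G$ for a dense open $S'\subset S$. By Lemma \ref{extension} it extends to $S\times G$. Thus $P$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abstract}]
Let $Z\to Y\to X$ be a tower as in the statement. Then $Y$ and $Z$ are geometrically normal varieties. Let $\Delta\in\cP(Y)$ be the torsor whose fiber at $(y,g)$ consists of the $D$-equivariant isomorphisms $Z_y\to Z_{yg}$, pointed by the identity. By Proposition \ref{constant}, there is a pointed $D$-torsor $(E,1)$ over $G$ with an isomorphism from its pullback to $\Delta$, and these data are unique up to a unique isomorphism. By (S3), $E$ is a variety. The isomorphism amounts to a morphism $Z\times E\to Z$, $(z,\varepsilon)\mapsto z\varepsilon$, that lifts the action of $G$ on $Y$ and satisfies
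\begin{equation}\label{datum}
z1=z,\qquad (zd)\varepsilon=z(\varepsilon d)=(z\varepsilon)d\quad\text{for }d\in D.
\end{equation}

The induced map $Z\times E\to Z\times_XZ$ is a morphism of $D$-torsors over $Z\times G\simeq Z\times_XY$, hence an isomorphism. So there is a unique morphism $m:Z\times E\times E\to E$ with
\[(z\varepsilon)\varepsilon'=z\,m(z,\varepsilon,\varepsilon').\]
If $\varepsilon,\varepsilon'$ lie over $g,g'$, then $m(z,\varepsilon,\varepsilon')$ lies over $gg'$. The difference $m(z,\varepsilon,\varepsilon')-m(z',\varepsilon,\varepsilon')\in D$ is unchanged when $\varepsilon'$ is translated by $D$. It thus defines a morphism $(Z\times Z\times E)\times G\to D$, which vanishes for $g'=e$. By Lemma \ref{rigidity} it depends only on $g'$, and taking $z=z'$ shows that it is zero. Therefore $m$ descends to a product $E\times E\to E$.

A point $\varepsilon$ of $E$ is determined by the map $z\mapsto z\varepsilon$. It follows that the product is associative with unit $1$. By \eqref{datum}, the fiber of $E$ over $e$ is a central subgroup $D$, and multiplication by it is the given action of $D$. If $\varepsilon$ lies over $g$, there is locally some $\varepsilon'$ over $g^{-1}$; then $\varepsilon\varepsilon'$ and $\varepsilon'\varepsilon$ lie in $D$, so $\varepsilon$ is invertible. Thus $E$ is a central extension of $G$ by $D$, and it is a composition of the tower.

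Let $E'$ be any composition. Conjugation in $E'$ gives an action of $G$ on $D$. Lemma \ref{rigidity}, applied to $D\times G\to D$, $(d,g)\mapsto d^g-d$, shows that this action is trivial. So the action of $E'$ on $Z$ satisfies \eqref{datum}, and there is a unique isomorphism of pointed torsors $E'\simeq E$ compatible with the actions. It is a homomorphism because the actions are faithful.
\end{proof}

\section{Proof of existence in characteristic zero}\label{sec zero}

We obtain assumption (ii) from a K\"unneth formula. For the moment $K$ is arbitrary. Put $k=K_s$, and write $G$ for $G_k$ when working over $k$.

Let $S$ be a smooth affine $k$-variety and let $s_0\in S(k)$, with ideal $\fm\subset\cO(S)$. For a commutative $k$-group $N$, put
\[C^i(N)=\ker\big(H^i(S\times G,N)\to H^i(S\times\{e\},N)\oplus H^i(\{s_0\}\times G,N)\big).\]
The maps $u(s,g)=(s,e)$ and $v(s,g)=(s_0,g)$ are commuting idempotents, and $C^i(N)$ is the image of the projector $(1-u^*)(1-v^*)$. Hence a short exact sequence of commutative $k$-groups gives a long exact sequence of the groups $C^i$.

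We say that $N$ is \emph{$G$-rigid} if $C^1(N)=0$ for all $(S,s_0)$. By the long exact sequence, a commutative extension of $G$-rigid groups is $G$-rigid.

\begin{lem}\label{rigid ii}
Let $D$ be a smooth commutative $K$-group. If $D_k$ is $G$-rigid, then assumption (ii) of Theorem \ref{abstract} holds.
\end{lem}

\begin{proof}
The field $\Omega$ is a filtered union of smooth $k$-algebras. So a class in $H^1(G_\Omega,D)$ comes from $S\times G$ for some $S$ as above, and we can choose $s_0\in S(k)$. As $C^1(D)=0$, the class on $S\times G$ is the sum of a class from $G$ and a class from $S$. The latter dies over $\Omega$, since $D$ is smooth.
\end{proof}

\begin{lem}\label{basic}
\begin{enumerate}[(1)]
\item If $n$ is invertible in $K$, then $\Z/n\Z$ is $G$-rigid.
\item If $G$ is acyclic, then $\ga$ is $G$-rigid.
\item If $K$ is perfect and $G$ is affine, then $\gm$ is $G$-rigid.
\item An abelian variety $A$ over $k$ is $G$-rigid if all the groups $A[n]$ are.
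\end{enumerate}
\end{lem}

\begin{proof}
(1) The K\"unneth formula \cite[Th.~finitude, Cor.~1.11]{SGA45} gives $H^1(S\times G,\Z/n\Z)=H^1(S,\Z/n\Z)\oplus H^1(G,\Z/n\Z)$.

(2) Since $S$ is affine, we have for every $G$
\begin{equation}\label{C1Ga}
C^1(\ga)=\fm\otimes_kH^1(G,\cO_G).
\end{equation}

(3) Here $k$ is algebraically closed, so $G$ is rational. Let $G'\subset G$ be a dense open subset isomorphic to an open subset of an affine space. The map $\pic(S)\to\pic(S\times G')$ is onto, and the kernel of $\pic(S\times G)\to\pic(S\times G')$ is generated by divisors pulled back from $G$. So $\pic(S\times G)=\pic(S)+\pic(G)$.

(4) The group $C^1(A)$ is torsion by (S3), and $C^1(A[n])$ surjects onto its $n$-torsion.
\end{proof}

\begin{proof}[Proof that each of (a), (b), (c) implies (2) in Theorem \ref{main}]
In characteristic $0$, abelian varieties are $G$-rigid by Lemma \ref{basic}(1) and (4). If $G$ is affine, so are semi-abelian varieties, by Lemma \ref{basic}(3). Cases (a) and (b) then follow from Lemma \ref{rigid ii} and Theorem \ref{abstract}.

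In case (c) we change the base of the tower, so as to replace $H$ by its center $D$. By (S1), $D=Z(H_\aff)H_\ant$. This group is connected, since unipotent groups are connected in characteristic $0$. It is an extension of an abelian variety by a vector group, so it is $G$-rigid by Lemma \ref{basic}. As $G$ is anti-affine, Theorem \ref{abstract} applies to $(G,D)$. The quotient $U=H/D$ is unipotent.

Let $Z\to Y\xrightarrow{\pi}X$ be a tower over a geometrically normal variety. Flat base change gives $\pi_*\cO_Y=\cO_X$ and $R^1\pi_*\cO_Y=0$. Cover $X$ by affine open sets $X_i$. Then $H^1(\pi^{-1}(X_i),\ga)=0$, so the $U$-torsor $\bar Z=Z/D$ is trivial over each $\pi^{-1}(X_i)$. Its transition functions lie in $U(\pi^{-1}(X_i\cap X_j))=U(X_i\cap X_j)$. Therefore
\[\bar Z\simeq Y\times_XX'\]
for some $U$-torsor $X'\to X$. Now $X'$ is a geometrically normal variety and $Z\to\bar Z\to X'$ is a $(G,D)$-tower. Let $E_0$ be its composition.

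We claim that the actions of $E_0$ and $H$ on $Z$ commute. They commute on $Y\times_XX'$. Since $D$ is central in $H$, there is thus a morphism $c:(Z\times H)\times G\to D$ with $(zh)\varepsilon=(z\varepsilon)h\,c(z,h,g)$ whenever $\varepsilon\in E_0$ lies over $g$. It vanishes for $g=e$ and for $h=1$, so it is zero by Lemma \ref{rigidity}. Hence $E=(H\times E_0)/D$, with $D$ embedded antidiagonally, is a composition of $Z\to Y\to X$.

Let $E'$ be another composition. The central subgroup $E'_\ant$ surjects onto $G$, because the cokernel is both affine and anti-affine. So $E'=HE'_\ant$, the group $E_0'=DE'_\ant$ is central in $E'$ and is an extension of $G$ by $D$, and $E'=(H\times E_0')/D$. The action of $E_0'$ induces an action of $G$ on $\bar Z$ lifting that on $Y$. The $X$-morphism $\bar Z\times G\to\bar Z\to X'$ given by this action factors through the first projection, since $X'$ is affine over $X$ and $\cO(G)=K$. Thus $E_0'$ is a composition of $Z\to\bar Z\to X'$. We get $E_0'\simeq E_0$, and hence $E'\simeq E$, compatibly with the actions. The isomorphism is unique because the actions are faithful.
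\end{proof}

\section{Positive characteristic}\label{sec p}

Now $K$ is any field of characteristic $p>0$. We keep the notation of Section \ref{sec zero}.

\begin{prop}\label{av p}
Let $G$ be anti-affine and let $A$ be an abelian variety over $K$. Assume that $F$ is injective on $H^1(G,\cO_G)$, or that $A$ does not contain $\alpha_p$. Then $A_k$ is $G$-rigid.
\end{prop}

We first treat the simple finite groups.

\begin{lem}\label{finite p}
Let $G$ be anti-affine over $k$. Then $\mu_p$ and $\Z/p\Z$ are $G$-rigid. If $F$ is injective on $H^1(G,\cO_G)$, so is $\alpha_p$.
\end{lem}

\begin{proof}
Since $\cO(S\times G)=\cO(S)$, we have $C^0(N)=0$ for every affine $N$. Hence $C^1(\mu_p)=C^1(\gm)[p]$, while $C^1(\Z/p\Z)$ and $C^1(\alpha_p)$ are the kernels of $F-1$ and of $F$ on $C^1(\ga)$.

By (S2), $G$ is an extension of an abelian variety $B$ by a split torus $T$. We have
\[\pic(S\times B)=\pic(S)\oplus\pic(B)\oplus\mor(S,B^\vee).\]
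As $S\times G$ is a $T$-torsor over the smooth variety $S\times B$, its Picard group is the quotient of $\pic(S\times B)$ by the line bundles attached to the characters of $T$. These lie in $\pic(B)$. So $C^1(\gm)\simeq\mor(S,B^\vee)$, which is torsion-free. This deals with $\mu_p$.

Put $V=H^1(G,\cO_G)$, a finite-dimensional space, so that $C^1(\ga)=\fm\otimes V$ by \eqref{C1Ga}. The map $F$ sends $\fm^n\otimes V$ into $\fm^{pn}\otimes V$. A fixed vector thus lies in $\bigcap_n\fm^n\otimes V=0$. This deals with $\Z/p\Z$.

Finally, let $(\eta_i)$ be a basis of $V$. If $F$ is injective on $V$, the vectors $F\eta_i$ are linearly independent over $k^p$. Since $S$ is geometrically reduced, the map $\cO(S)^p\otimes_{k^p}k\to\cO(S)$ is injective, and hence so is $\cO(S)^p\otimes_{k^p}V\to\cO(S)\otimes_kV$. Therefore $F(\sum f_i\otimes\eta_i)=\sum f_i^p\otimes F\eta_i$ vanishes only if all the $f_i$ do.
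\end{proof}

\begin{proof}[Proof of Proposition \ref{av p}]
The kernel of a $p$-linear map is a subspace, so both hypotheses pass from $K$ to $k$ by Galois descent. By Lemma \ref{basic}(4), it suffices to treat $A[n]$. Its \'etale quotient is $G$-rigid by Lemmas \ref{basic}(1) and \ref{finite p}. Let $N$ be its neutral component. It is a successive extension of copies of $\mu_p$ and $\alpha_p$ \cite[IV, \S3]{DG}. So we are done if $F$ is injective.

Assume instead that $A$ does not contain $\alpha_p$. Over some finite purely inseparable extension $k'/k$, the group $N$ is the product of a diagonalizable group $M$ and a unipotent group (\emph{loc.~cit.}). The projection $N_{k'}\to M$ gives a homomorphism $N\to R=R_{k'/k}(M)$. Its kernel is unipotent and infinitesimal, hence trivial by (S5). As $R/N$ is affine, we have $C^0(R/N)=0$, so $C^1(N)$ embeds in $C^1(R)$. By the Leray spectral sequence, $C^1(R)$ embeds in the group $C^1(M)$ formed over $k'$. The latter is zero by Lemma \ref{finite p}, because $M$ is a successive extension of copies of $\mu_p$.
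\end{proof}

\begin{proof}[Proof of the sufficiency statements in characteristic $p$]
By Lemma \ref{rigid ii} and Theorem \ref{abstract}, assertion (2) holds whenever $H$ is semi-abelian and $H_k$ is $G$-rigid. Lemma \ref{basic}(3) therefore gives case (d) of Theorem \ref{main}. Proposition \ref{av p} gives the ``if'' part of the last sentence of Theorem \ref{main p}, which contains case (e) by (S2) and (S5).

Now assume (A), (B) and (C). To apply Theorem \ref{abstract}, we only have to check (i) when $H$ does not contain $\alpha_p$. Over some finite purely inseparable $K'/K$, there is a unipotent subgroup $U'\subset H_{K'}$ with semi-abelian quotient $D'$. The kernel $N$ of $H\to R_{K'/K}(D')$ satisfies $N_{K'}\subset U'$. So it is unipotent, hence \'etale by (S5), hence finite.
\end{proof}

\section{Counterexamples}\label{sec counter}

Clearly (2) implies (1). It remains to show that composable pairs satisfy the conditions of Theorems \ref{main} and \ref{main p}. Unless otherwise stated, $K$ is arbitrary. We fix an uncountable algebraically closed field $\KK\supset K_s$.

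\subsection{Two tools}

The first lemma says that, for a composable pair, a trivial $H$-torsor over $G$ cannot be deformed to a non-trivial one. Its second part lets us construct deformations over $K_s$ rather than over $K$.

\begin{lem}\label{jump}
Let $(G,H)$ be composable and let $\Omega\supset K_s$ be a separably closed field.
\begin{enumerate}[(1)]
\item Let $X$ be a smooth $K$-variety and $Z$ an $H$-torsor over $X\times G$. If $Z_x\to G_\Omega$ is trivial for one $x\in X(\Omega)$, it is trivial for all of them.
\item Let $N\subset H$ be a commutative $K$-subgroup and $S$ a smooth quasi-projective $K_s$-variety. Let $Q$ be an $N$-torsor over $S\times_{K_s}G_{K_s}$ such that $Q_{s_0}$ is trivial for some $s_0\in S(K_s)$. Then $Q_s$ induces the trivial $H$-torsor over $G_\Omega$ for all $s\in S(\Omega)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By (S3), $Z\to X\times G\to X$ is a tower, so $Z\to X$ is a torsor under an extension $E$. Each $Z_x$ is smooth and has an $\Omega$-point, so it is $H$-equivariantly isomorphic to $E_\Omega$. Hence $Z_x\to G_\Omega$ is trivial if and only if there is an $H$-equivariant morphism $E_\Omega\to H_\Omega$. This does not depend on $x$.

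(2) Descend $S$, $s_0$, $Q$ and the trivialization of $Q_{s_0}$ to a finite Galois extension $L/K$. Then $X=R_{L/K}(S)$ is a smooth $K$-variety, and $X_L=\prod_\gamma S^\gamma$, where $\gamma$ runs through $\mathrm{Gal}(L/K)$. The sum of the pullbacks of the conjugates $Q^\gamma$ has a natural descent datum, and so defines an $N$-torsor over $X\times G$. Its fiber at $(s_0^\gamma)_\gamma$ is trivial. If we replace the coordinate of index $1$ by $s$, the fiber becomes $Q_s$. Now apply (1) to the induced $H$-torsor.
\end{proof}

The second lemma shows that little is lost on passing from a small subgroup to $H$.

\begin{lem}\label{countable}
Let $V$ be an anti-affine $\KK$-group, and let $N\subset H_\KK$ be isomorphic to $\gm$, $\ga$ or $\alpha_p$. Then at most countably many classes in $H^1(V,N)$ become trivial in $H^1(V,H)$.
\end{lem}

\begin{proof}
We work over $\KK$. Such a class is the pullback of $H\to H/N$ along a morphism $f:V\to H/N$. After a left translation, $f(e)$ is the base point. The variety $H/NH_\ant$ is the quotient of the affine group $H/H_\ant$ by a torus or by a unipotent subgroup, so it is quasi-affine. Hence the composite $V\to H/NH_\ant$ is constant, and $f$ takes values in the connected group $NH_\ant/N$. Pointed morphisms from an anti-affine group to a connected group form a finitely generated abelian group \cite[Lem.~1.5]{Bri09}, so there are only countably many $f$.
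\end{proof}

\subsection{Examples where $H$ contains a torus}

\begin{lem}\label{torus}
If $(G,H)$ is composable and $H$ contains a torus $T\ne1$, then $G$ is affine.
\end{lem}

\begin{proof}
Suppose that $B=G/G_\aff$ is non-zero. Over $K_s$, choose $\gm\subset T$, pull the Poincar\'e bundle back to $B^\vee\times G$, and form the induced $T$-torsor. By Lemma \ref{jump}(2), every element of $B^\vee(\KK)\subset\pic(B_\KK)$ induces the trivial $H$-torsor over $G_\KK$, and hence over $V=(G_\KK)_\ant$.

The map $V\to B_\KK$ is surjective by (S1). Let $M$ be its kernel. A line bundle on $B_\KK$ that is trivial on $V$ comes from an $M$-linearization of $\cO_V$. Since $\cO(V)=\KK$, such a linearization is a character of $M$. So $\pic(B_\KK)\to\pic(V)$ has countable kernel. As $B^\vee(\KK)$ is uncountable, this contradicts Lemma \ref{countable}.
\end{proof}

\subsection{Examples built from unipotent subgroups}

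An anisotropic semisimple group contains no $\ga$ over $K$. For this reason, we allow subgroups defined over an auxiliary variety.

\begin{lem}\label{additive}
Let $(G,H)$ be composable and let $N$ be $\ga$ or $\alpha_p$. Assume that $N_W$ is a closed subgroup of $H_W$ for some smooth $K$-variety $W$. Then $G$ is anti-affine and the map $H^1(G,N)\to H^1(G,\cO_G)$ is zero.
\end{lem}

\begin{proof}
On any $K$-scheme, multiplication by a regular function $f$ is an endomorphism of $N$. We write $\xi\mapsto f\xi$ for its effect on torsors. There are an elliptic curve $C$ over $K$ and a class $\xi\in H^1(C,N)$ with non-zero image in $H^1(C,\cO_C)$. (For $N=\alpha_p$, take a supersingular curve defined over $\mathbb F_p$.) The classes $t\xi$, for $t\in\KK$, are pairwise distinct.

Suppose that there is a non-constant $f\in\cO(G)$. We may assume $f(e)=0$. Let $X=W\times C$, and let $Z$ be the $H$-torsor over $X\times G$ induced by $f\xi$. By assumption, $Z\to X$ is a torsor under some $K$-group $E$. Fix $w\in W(\KK)$ and restrict everything to $\{w\}\times C_\KK$. The $E$-torsor so obtained has a section, because $f\xi$ is trivial over $C\times\{e\}$. Hence each of its $\KK$-points lies on a section.

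Given $g\in G(\KK)$, take a section through a point lying over $g$. It lifts the graph of a morphism $\gamma:C_\KK\to G_\KK$ whose image contains $g$. As $C$ is proper, $f\circ\gamma$ is the constant $f(g)$. So $f(g)\xi$ becomes trivial in $H^1(C_\KK,H)$. Since $f(G(\KK))$ is uncountable, this contradicts Lemma \ref{countable}. Thus $G$ is anti-affine.

Suppose now that $\eta\in H^1(G,N)$ has non-zero image in $H^1(G,\cO_G)$. Let $X=W\times\A^1$, with coordinate $t$ on $\A^1$, and let $Z$ be the $H$-torsor over $X\times G$ induced by $t\eta$. It is trivial over $(w,0)$. By Lemma \ref{jump}(1), it is trivial over $(w,t)$ for every $t\in\KK$. This contradicts Lemma \ref{countable} for $V=G_\KK$.
\end{proof}

\begin{lem}\label{generic}
If $H$ is not solvable, there is a smooth $K$-variety $W$ such that $H_W$ has a closed subgroup isomorphic to $\mathbb G_{\mathrm a,W}$.
\end{lem}

\begin{proof}
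Replacing $H$ by its derived group, we may assume that it is affine. The functor of homomorphisms $\gm\to H$ is then represented by a smooth, locally of finite type $K$-scheme $M$ \cite[Exp.~XI, Cor.~4.2]{SGA3}. Let $T$ be a maximal $K$-torus of $H$. Then $T_{\bar K}$ is also a maximal torus of the largest reductive quotient of $H_{\bar K}$, whose root system is non-empty. Let $\lambda\in M(\bar K)$ be the sum of the positive coroots for some ordering. It is not central.

The group $\mathrm{Aut}(\bar K/K)$ permutes the systems of positive roots, so it moves $\lambda$ within its Weyl orbit, hence within its $H(\bar K)$-conjugacy class. As $H$ is connected, the component of $M_{\bar K}$ containing $\lambda$ is therefore stable. It comes from a geometrically connected component $M_0$ of $M$. Being central is a closed condition, so the generic point of $M_0$ gives a non-central cocharacter $\nu$ over $K(M_0)$. The associated groups $U_H(\nu)$ and $U_H(-\nu)$ are split unipotent and not both trivial \cite[Prop.~2.1.8 and 2.1.10]{CGP}. So $H_{K(M_0)}$ contains $\ga$, and we spread this out over an affine open $W\subset M_0$.
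\end{proof}

\begin{prop}\label{necessary}
Let $(G,H)$ be composable.
\begin{enumerate}[(1)]
\item If $H$ contains $\ga$ or is not solvable, then $G$ is acyclic.
\item If $H$ contains $\alpha_p$, then $G$ is anti-affine and $F$ is injective on $H^1(G,\cO_G)$.
\item If $K$ is perfect of characteristic $p$, and $H$ is semi-abelian but not a torus, then $G$ is anti-affine.
\end{enumerate}
\end{prop}

\begin{proof}
Assertions (1) and (2) follow from Lemmas \ref{additive} and \ref{generic}, since the image of $H^1(G,\alpha_p)$ in $H^1(G,\cO_G)$ is the kernel of $F$.

For (3), we may assume by (2) that $H$ does not contain $\alpha_p$. The group $H[p]$ surjects onto the $p$-torsion of a non-zero abelian variety, so it is not of multiplicative type. Over $K_s=\bar K$, its unipotent factor is thus non-trivial and \'etale. Hence $H_{\bar K}$ contains $N=\Z/p\Z$.

Suppose that $G$ is not anti-affine. Over $\bar K$, the affine group $G/G_\ant$ has a closed subgroup isomorphic to $\ga$ or $\gm$. Extend its coordinate $x$ to a function $f\in\cO(G/G_\ant)=\cO(G)$, and let $Q$ be the $N$-torsor $u^p-u=tf$ over $\A^1\times G$. For $t\in\KK^\times$, the element $tx$ is not of the form $u^p-u$ in $\KK[x,x^{-1}]$. So the classes of the $Q_t$, $t\in\KK$, are pairwise distinct. By Lemma \ref{jump}(2), applied to the induced torsor under the commutative group $H$, they all lie in the kernel of $H^1(G_\KK,N)\to H^1(G_\KK,H)$. But this kernel is a quotient of $(H/N)(G_\KK)/(H/N)(\KK)$, which is countable by (S4).
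\end{proof}

\subsection{Completeness of the list}

\begin{proof}[End of the proof of Theorem \ref{main}]
Assume (1). Since $G\ne1$, it cannot be both affine and anti-affine.

Suppose first that $H$ is not semi-abelian. Then $H_\aff$ is not solvable, or it has a non-trivial unipotent radical, which contains $\ga$ because $K$ is perfect. By Proposition \ref{necessary}(1), $G$ is acyclic, so $\mathrm{char}(K)=0$ by (S2). By Lemma \ref{torus}, $H$ contains no non-trivial torus, so $H_\aff$ is unipotent. This is case (c).

Suppose next that $H$ is semi-abelian with $H_\aff\ne1$. Then $G$ is affine by Lemma \ref{torus}. In characteristic $0$, this is case (b). In characteristic $p$, Proposition \ref{necessary}(3) shows that $H$ is a torus, which is case (d).

Finally, let $H$ be an abelian variety. In characteristic $0$, this is case (a). In characteristic $p$, the group $G$ is anti-affine by Proposition \ref{necessary}(3). If $H$ is not ordinary, it contains $\alpha_p$, and then $G/G_\aff$ is ordinary by Proposition \ref{necessary}(2), (S2) and (S5). This is case (e).
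\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main p}]
Assume (1). Proposition \ref{necessary}(2) gives (B), as well as the ``only if'' part of the last sentence.

We prove (A). By Proposition \ref{necessary}(1) and (S2), $H$ is solvable. Its derived group is then unipotent, by (S1) over $\bar K$. Suppose that it is non-trivial. Then $H$ contains a smooth connected commutative unipotent group $U\ne1$ killed by $p$. In particular it contains $\alpha_p$. So $G$ is anti-affine, and $F$ is injective on the non-zero space $H^1(G,\cO_G)$. As $F$ is not nilpotent, it has a non-zero fixed vector $\bar\eta$ over $\bar K$. By Artin--Schreier theory, $\bar\eta$ is the image of a class
\[\eta\in H^1(G_{\bar K},\Z/p\Z)=H^1(G_{K_s},\Z/p\Z).\]
Let $S=U_{K_s}$. The tautological point of $U(S)$ defines a homomorphism of $S$-groups $\Z/p\Z\to U_S$. Pushing $\eta$ out along it gives a $U$-torsor $Q$ over $S\times G$, with $Q_0$ trivial. Choose a subgroup $\ga\subset U_\KK$. For $t\in\ga(\KK)$, the torsor $Q_t$ is induced by $t\bar\eta\in H^1(G_\KK,\ga)$. By Lemma \ref{jump}(2), all these classes become trivial in $H^1(G_\KK,H)$. This contradicts Lemma \ref{countable}.

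We prove (C). A class in $H^1(G_\Omega,H)$ is the fiber $Q_s$ of an $H$-torsor $Q$ over $S\times G$, for some smooth affine $K_s$-variety $S$ and some $s\in S(\Omega)$. Choose $s_0\in S(K_s)$. As $H$ is commutative, we may apply Lemma \ref{jump}(2) to the difference of $Q$ and the pullback of $Q_{s_0}$. We get $Q_s\simeq(Q_{s_0})_\Omega$.
\end{proof}

\subsection{Examples on the hypotheses on $K$ and $X$}

Over every imperfect field, the list of Theorem \ref{main} is neither necessary nor sufficient. Let $a\in K\smallsetminus K^p$.

\begin{exa}\label{ex weil}
Let $K'=K(a^{1/p})$, $G=\ga$ and $H=R_{K'/K}(\gm)$. The Lie algebra of $H$ is $K'$ with its $p$-th power map, so $H$ does not contain $\alpha_p$. For $\Omega/K$ separable, $\Omega\otimes_KK'$ is a field, and $H^1(G_\Omega,H)$ embeds in $\pic(\A^1_{\Omega\otimes K'})=0$. By Theorem \ref{main p}, the pair $(G,H)$ is composable. The pair $(G_{\bar K},H_{\bar K})$ is not, since $H_{\bar K}$ contains $\ga$.
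\end{exa}

\begin{exa}\label{ex wound}
Let $q=p^2$, let $G\subset\ga^2$ be the form of $\ga$ given by $y^q=x+ax^q$, and let $H=\gm$. Let $C$ be the closure of $G_{K_s}$ in $\mathbb P^2$. The line at infinity meets it in the reduced point $\spec\,K_s(a^{1/q})$. So $C$ is regular, of arithmetic genus $(q-1)(q-2)/2>0$. Let $g\in G(K_s)$ with $g\ne e$. If $[g]-[e]$ were principal on $G$, it would be principal on $C$ for degree reasons, and $C$ would be isomorphic to $\mathbb P^1$. Hence the family of line bundles $\cO_G([g]-[e])$, parametrized by $X=G$, violates Lemma \ref{jump}(1), and $(G,\gm)$ is not composable.

The fact that $\pic(G)$ can be larger than $\mathrm{Ext}^1(G,\gm)$ over imperfect fields is known \cite[Prop.~5.12]{Ros}. The example shows that the torus case of \cite[Thm.~4.1]{FILA} needs an extra hypothesis, such as the perfectness of $K$.
\end{exa}

Neither normality nor geometric connectedness of the base can be dropped in assertion (2), even in characteristic $0$.

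\begin{exa}
Let $G=H=\gm$, and let $X$ be the nodal curve obtained by identifying $0$ and $\infty$ in $\mathbb P^1$. Define $Z\to X\times G$ by gluing the fibers of the trivial torsor over $(0,g)$ and $(\infty,g)$ by multiplication by $g$. It is trivial over $X\times\{g\}$ only for $g=1$. Morphisms $X\to G$ are constant, so over $\bar K$ the map $Z\to X$ has sections, but they all lie over $X\times\{1\}$. Thus it is not a torsor under any $K$-group.
\end{exa}

\begin{exa}
Let $K=\mathbb R$, $X=\spec\,\mathbb C$, $G=\mathrm{PGL}_3$, and let $H$ be the non-split torus of dimension $1$. Then $\mathrm{GL}_{3,\mathbb C}\to\mathrm{PGL}_{3,\mathbb C}\to X$ is a $(G,H)$-tower. An extension of $G$ by $H$ is the pushout of $\mathrm{SL}_3$ along an $\mathbb R$-homomorphism $\mu_3\to H$. The Galois action on characters forces such a homomorphism to be trivial, so the extension is $H\times G$. Since $\mathrm{GL}_3\to\mathrm{PGL}_3$ is a non-trivial torsor, the tower has no composition. Accordingly, ``connected'' in \cite[Thm.~1.2]{FILA} should be read as ``geometrically connected''.
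\end{exa}

\appendix
\section{Extension of pointed sections}

\begin{lem}\label{extension}
Let $G$ and $D$ satisfy assumption (i) of Theorem \ref{abstract}. Let $S$ be a geometrically normal $K$-variety, $S'\subset S$ a dense open subset, and $P\in\cP(S)$. Then every pointed section $\sigma$ of $P$ over $S'\times G$ extends uniquely to a pointed section over $S\times G$.
\end{lem}

\begin{proof}
Put $V=S\times G$, a normal variety. Since $P\to V$ is separated, an extension of $\sigma$ is unique and automatically pointed. We may therefore assume that $S$ and $S'$ are affine.

Suppose first that $G$ is anti-affine or that $D$ is semi-abelian. By uniqueness and faithfully flat descent, we may assume $K=\bar K$. The statement is stable under extensions $0\to D_1\to D\to D_2\to0$. Indeed, once the image of $\sigma$ in $P/D_1$ has been extended, its preimage in $P$ is a pointed $D_1$-torsor, of which $\sigma$ is a pointed section over $S'\times G$. So three cases remain.

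\emph{The case $D=\gm$.} Here $\sigma$ is a rational section of a line bundle, with divisor $\sum n_i(S_i\times G)$ for some prime divisors $S_i\subset S$. Let $R_i$ be the local ring of $S$ along $S_i$, with uniformizer $\varpi_i$. Then $\varpi_i^{-n_i}\sigma$ generates the line bundle over $\spec(R_i)\times G$. Along $\spec(R_i)\times\{e\}$, the marked section is a generator too, so $n_i=0$. As $V$ is normal, $\sigma$ extends to a nowhere vanishing section.

\emph{The case $D=\ga$, with $G$ anti-affine.} The restriction map
\[H^1(V,\cO_V)=\cO(S)\otimes H^1(G,\cO_G)\to\cO(S')\otimes H^1(G,\cO_G)\]
is injective. So $P$ has a section $\tau$, which we may take to be pointed. The difference $\sigma-\tau$ lies in $\cO(S'\times G)=\cO(S')$ and vanishes along $S'\times\{e\}$. Hence $\tau$ extends $\sigma$.

\emph{The case where $D$ is an abelian variety.} By \cite[Thm.~4.1]{dJ}, there is a proper surjection $\rho:\tilde S\to S$ with $\tilde S$ a smooth variety. By (S3), the pullback of $\sigma$ extends to a $V$-morphism $\tilde\sigma:\tilde S\times G\to P$. It is proper, and by density it agrees with the marked section along $\tilde S\times\{e\}$. Its reduced image $\Sigma$ is the closure of the image of $\sigma$, so $\Sigma\to V$ is proper and birational.

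Let $s\in S(K)$, let $\Phi$ be a reduced irreducible component of $\rho^{-1}(s)$, and let $x_0\in\Phi(K)$. The morphism
\[\Phi\times G\to D,\qquad (x,g)\mapsto\tilde\sigma(x,g)-\tilde\sigma(x_0,g),\]
vanishes for $g=e$ and for $x=x_0$, so it is zero by (S4). Thus $\tilde\sigma$ contracts each $\Phi\times\{g\}$, and $\Sigma\to V$ has finite fibers. It is therefore finite and birational, hence an isomorphism because $V$ is normal. Its inverse extends $\sigma$.

It remains to treat the case of a homomorphism $j:D\to R_{K'/K}(D')$ with finite kernel. Let $P'$ be the pushout of $P_{K'}$ along the corresponding map $D_{K'}\to D'$. The natural $V$-morphism $P\to R_{V_{K'}/V}(P')$ is finite, since \'etale-locally on $V$ it is a base change of $j$. By the semi-abelian case over $K'$, the image of $\sigma$ extends to a section of $R_{V_{K'}/V}(P')$. The preimage of this section in $P$ is a finite $V$-scheme, of which $\sigma$ is a section over $S'\times G$. As $V$ is normal, $\sigma$ extends.
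\end{proof}

\end{document}
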